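\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\C}{\mathcal C}
\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}
\newcommand{\tR}{\tilde R}
\newcommand{\To}{\Rightarrow}
\newcommand{\maps}{\colon}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\title[Sliding Strands]{Sliding Strands:\\ The Center of a Monoidal 2-Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Baez and Neuchl that the center $\Z(\C)$ of a semistrict monoidal 2-category is a semistrict braided monoidal 2-category. We first show that interchangers may be omitted from calculations with string diagrams in which every box has an input and an output. Next we show that an object of $\Z(\C)$ is a strand that can be slid past such diagrams, subject to a single axiom: sliding is natural. The heart of the theorem then consists of three one-line calculations. We close by recovering the embedding of a braided monoidal 2-category in its center.
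\end{abstract}

\maketitle

\section{Introduction}

Categorifying a theorem tends to lengthen its proof. Each step of the old argument turns into a 2-morphism, and these 2-morphisms must then be shown to fit together. The center of a monoidal 2-category is a case in point. Building on work of Kapranov and Voevodsky \cite{KV}, Baez and Neuchl \cite{BN} defined the center $\Z(\C)$ of a semistrict monoidal 2-category $\C$ and proved that it is a semistrict braided monoidal 2-category. Their proof draws a series of three-dimensional pasting diagrams and cuts each into pieces known to commute.

The goal of this paper is to prove the same theorem, for the same 2-category with the same tensor product and braiding, without any such dissections. We use no result of \cite{BN}. The one fact we quote is standard, and serves only to put the definitions in explicit form.

\subsection{The Center Construction}

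It helps to recall why the center of a strict monoidal category is braided \cite{JS,Majid}. An object of this center is an object $A$ with natural isomorphisms $R_{A,X}\maps A\otimes X\to X\otimes A$ that are multiplicative in $X$. We may picture $A$ as a strand able to cross over all other strands. Naturality and multiplicativity together say one thing: this strand can be moved past any morphism
\[ f\maps X_1\otimes\cdots\otimes X_m\to Y_1\otimes\cdots\otimes Y_n . \]
If $B$ is another object of the center, moving $A$ past $f=R_{B,X}$ gives the Yang--Baxter equation. This equation says exactly that $R_{A,B}$ is a morphism in the center.

One dimension up, moving $A$ past $f$ is a 2-isomorphism, which we call a `slide'. The usual definition provides slides only when $m=n=1$, together with separate 2-isomorphisms $\tR_{(A|X,Y)}$ for multiplicativity. Moving past a single crossing then takes three 2-morphisms, and the diagrams grow accordingly. We instead treat all $m,n\ge1$ at once. Then $\tR_{(A|X,Y)}$ is the inverse of the slide past the identity morphism that merges two wires into one, and all the axioms for an object of $\Z(\C)$ become a single naturality law.

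After this, the main facts needed for the braiding all have the same proof: what one strand does commutes with what happens beneath it. We use this principle three times. These three uses replace five diagrams in \cite{BN}, which are there cut into twenty pieces. We also check two points left implicit there: that $R_{A,B}$ is an equivalence in $\Z(\C)$, and that the source and target of $\tR_{(A,B|C)}$ are equal as morphisms of $\Z(\C)$.

\subsection{Earlier Work}

The definition of $\Z(\C)$ and the formulas for its structure are due to Baez and Neuchl. Crans \cite{Crans} refined their construction and added unit conditions, which we treat in Remark~\ref{units}. Kong, Tian and Zhou \cite{KTZ} extended it to weak associators, again using pasting diagrams, and it remains in active use \cite{Xu}. There is also an abstract center, defined by a universal property \cite[Section 5.3.1]{Lurie}. Stenzel \cite{Stenzel} recently identified braided monoidal bicategories with $E_2$-algebras, but he lists the comparison of the two centers as a question for future work.

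Our tools are borrowed. Replacing objects by lists of objects is the familiar device for strictifying a monoidal category \cite[Section XI.3]{MacLane}. Writing 2-morphisms as moves on string diagrams follows the movies of Carter and Saito \cite{CS} and the wire diagrams of Bartlett \cite{Bartlett}. Moves like our slides, extended from boxes to composite diagrams, occur in Bar and Vicary's definition of semistrict 4-category \cite{BV}. Lemma~\ref{swap} is an easy case of coherence for interchangers, for which see \cite{FM} and \cite[Appendix A]{Sch}; we prove it by Newman's diamond argument \cite{Newman}. Lemma~\ref{equiv} is a variant of Kelly's doctrinal adjunction \cite{Kelly}. Our contribution is the description of $\Z(\C)$ in Lemma~\ref{slides} and the proof built on it.

\section{Definitions}

All 2-categories are strict. Composites are read from left to right: we write $f;g$ for 1-morphisms, and $\alpha\cdot\beta$ for the vertical composite of 2-morphisms. Tensor products are written by juxtaposition.

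\subsection{Semistrict Monoidal 2-Categories}

\begin{defn}
A \define{semistrict monoidal 2-category} is a monoid for the Gray tensor product \cite{GPS}. Thus it is a 2-category $\C$ with an object $I$ and 2-functors $z\mapsto Az$ and $z\mapsto zA$ for each object $A$, the two meanings of $AB$ agreeing, such that
\[ A(Bz)=(AB)z,\qquad (Az)B=A(zB),\qquad (zA)B=z(AB),\qquad Iz=z=zI \]
for every object, morphism or 2-morphism $z$. In addition, for $f\maps A\to A'$ and $g\maps B\to B'$ there is an invertible \define{interchanger}
\[ \otimes_{f,g}\maps (Ag);(fB')\To (fB);(A'g). \]
In each variable it is natural, sends identities to identities, and sends composites to pastings. Finally, $\otimes_{Cf,g}=C\otimes_{f,g}$, $\otimes_{fC,g}=\otimes_{f,Cg}$ and $\otimes_{f,gC}=\otimes_{f,g}C$.
\end{defn}

Fix such a $\C$. A \define{word} is a \emph{nonempty} list $u=(X_1,\dots,X_n)$ of objects. We write $\bar u$ for the object $X_1\cdots X_n$, and $uv$ for the concatenation of two lists. A \define{box} $f\maps u\to v$ is a morphism $\bar u\to\bar v$ together with the words $u$ and $v$. For example, the identity of $XY$ gives a box
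\[ m_{X,Y}\maps (X,Y)\to (XY) \]
with two inputs and one output. A \define{layer} $xfy\maps xuy\to xvy$ is a box with a possibly empty list on each side. A \define{stack} $D\maps u\to v$ is a finite composable sequence of layers, and its \define{value} $\bar D$ is their composite in $\C$. A 2-morphism between stacks $u\to v$ means a 2-morphism between their values.

We picture a stack as a string diagram with one box on each level. Different boxes or wires are kept distinct even when their labels agree. The \define{wiring} of a stack records its boxes and where each wire begins and ends, but not the order of the boxes. Since every box has an input, the wiring and this order determine the stack.

Suppose no wire joins two consecutive boxes. The outputs of the first and the inputs of the second are then disjoint nonempty intervals in one word, so one box lies to the left of the other. We may therefore \define{swap} their order. An interchanger or its inverse gives a 2-isomorphism from the old stack to the new one, and swapping back gives the inverse.

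\begin{lma}\label{swap}
Two stacks with the same wiring are joined by a sequence of swaps, and all such sequences give the same 2-isomorphism.
\end{lma}

\begin{proof}
Fix one stack $E$ with this wiring, and number the boxes in the order they have in $E$. Let $D$ be another. If two consecutive boxes of $D$ are in decreasing order, no wire joins them, since a wire would force the same order in $E$. So they can be swapped; call such a swap descending. It lowers the number of inversions, so descending swaps lead from $D$ to $E$.

We claim that all ways of doing this give the same 2-isomorphism $\sigma_D$. By induction on the number of inversions, it suffices to continue any two different descending swaps out of $D$, by descending swaps, to a common stack so that the two composites agree. If the two swaps involve four boxes, they commute. Otherwise they involve three consecutive boxes in decreasing order. No wire joins any two of these, so they lie side by side, and their six orderings form a hexagon of swaps. The hexagon commutes, because the interchanger of the leftmost box with the composite of the other two is natural with respect to the interchanger of those two.

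For any swap from $D$ to $D'$, either it or its inverse is descending, so it equals $\sigma_D\cdot\sigma_{D'}^{-1}$. The same then holds for any sequence of swaps.
\end{proof}

We call these 2-isomorphisms \define{canonical}, and use them to identify all stacks with a given wiring. The result is a \define{diagram}. By the axioms for interchangers, canonical isomorphisms are natural in each box. By the same axioms, they remain canonical when a wire labelled $XY$ is split into two wires, or when a box is replaced by a stack with the same value. In particular, a box $m_{X,Y}$ may be erased after splitting its output.

A stack $E$ is a \define{block} in a diagram if some stack for that diagram has the form $P;(xEy);Q$. A 2-morphism $\alpha\maps E\To E'$ can then be applied to the block by whiskering. The result does not depend on the stack chosen: collapse $E$ to a single box, and use Lemma~\ref{swap} and naturality in that box. We denote the result again by $\alpha$. Two rules follow.
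\begin{itemize}
\item An equation between composites of such 2-morphisms remains true inside any larger diagram.
\item 2-morphisms applied to two nonoverlapping blocks of one stack commute, by the exchange law in $\C$. We call them \define{disjoint}.
\end{itemize}
From now on we omit whiskerings and canonical isomorphisms. By Lemma~\ref{swap}, it does not matter how they are restored.

\subsection{Semistrict Braided Monoidal 2-Categories}

In \cite{BN} a braiding is a pseudonatural equivalence $R\maps\otimes\To\otimes^{\rm op}$ with two invertible modifications obeying four laws. We write this out, grouping the equations so that the first group also defines the center. Here we use the fact that a pseudonatural transformation is an equivalence if and only if each of its components is an equivalence \cite[Proposition 6.2.16]{JY}. In the equations, each object named has its own wire, and each morphism named is a box.

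\begin{defn}
A \define{half-braiding} on an object $A$ consists of equivalences $R_{A,X}\maps AX\to XA$ and 2-isomorphisms
\[ R_{A,f}\maps (Af);R_{A,Y}\To R_{A,X};(fA),\qquad
   \tR_{(A|X,Y)}\maps (R_{A,X}Y);(XR_{A,Y})\To R_{A,XY}, \]
for all objects $X,Y$ and all $f\maps X\to Y$, such that
\begin{gather*}
R_{A,1}=1,\qquad R_{A,f;f'}=R_{A,f'}\cdot R_{A,f},\qquad
R_{A,f}\cdot\alpha=\alpha\cdot R_{A,f'}\quad(\alpha\maps f\To f'), \tag{1}\\[1ex]
\begin{aligned}
R_{A,f}\cdot\tR_{(A|X,Y)}&=\tR_{(A|X',Y)}\cdot R_{A,fY} &&(f\maps X\to X'),\\
R_{A,f}\cdot\tR_{(A|X,Y)}&=\tR_{(A|X,Y')}\cdot R_{A,Xf} &&(f\maps Y\to Y'),
\end{aligned}\tag{2}\\[1ex]
\tR_{(A|X,Y)}\cdot\tR_{(A|XY,Z)}=\tR_{(A|Y,Z)}\cdot\tR_{(A|X,YZ)}. \tag{3}
\end{gather*}
Given half-braidings on $A$ and $B$, a \define{central morphism} is a morphism $g\maps A\to B$ with 2-isomorphisms $R_{g,X}\maps (gX);R_{B,X}\To R_{A,X};(Xg)$ such that
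\begin{gather*}
R_{B,f}\cdot R_{g,X}=R_{g,Y}\cdot R_{A,f}\qquad(f\maps X\to Y), \tag{4}\\
R_{g,X}\cdot R_{g,Y}\cdot\tR_{(A|X,Y)}=\tR_{(B|X,Y)}\cdot R_{g,XY}. \tag{5}
\end{gather*}
A 2-morphism $\alpha\maps g\To g'$ between central morphisms is \define{central} if for all $X$
\[ R_{g,X}\cdot\alpha=\alpha\cdot R_{g',X}. \tag{6} \]
\end{defn}

\begin{defn}\label{braided}
A \define{semistrict braided monoidal 2-category} is a semistrict monoidal 2-category with the following structure. Every object has a half-braiding, and every morphism is made central, in such a way that every 2-morphism is central and
\[ R_{1,X}=1,\qquad R_{g;h,X}=R_{h,X}\cdot R_{g,X}. \tag{7} \]
Moreover there are 2-isomorphisms $\tR_{(A,B|X)}\maps (AR_{B,X});(R_{A,X}B)\To R_{AB,X}$ such that
\begin{gather*}
R_{B,f}\cdot R_{A,f}\cdot\tR_{(A,B|X)}=\tR_{(A,B|Y)}\cdot R_{AB,f}\qquad(f\maps X\to Y), \tag{8}\\[1ex]
\begin{aligned}
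R_{g,X}\cdot\tR_{(A,B|X)}&=\tR_{(A',B|X)}\cdot R_{gB,X} &&(g\maps A\to A'),\\
R_{g,X}\cdot\tR_{(A,B|X)}&=\tR_{(A,B'|X)}\cdot R_{Ag,X} &&(g\maps B\to B'),
\end{aligned}\tag{9}\\[1ex]
\tR_{(B,C|X)}\cdot\tR_{(A,BC|X)}=\tR_{(A,B|X)}\cdot\tR_{(AB,C|X)}, \tag{10}\\
\tR_{(A,B|X)}\cdot\tR_{(A,B|Y)}\cdot\tR_{(AB|X,Y)}=\tR_{(A|X,Y)}\cdot\tR_{(B|X,Y)}\cdot\tR_{(A,B|XY)}, \tag{11}\\
\tR_{(A|B,X)}\cdot R_{A,R_{B,X}}^{-1}\cdot\tR_{(A|X,B)}^{-1}=\tR_{(B,A|X)}\cdot R_{R_{A,B},X}\cdot\tR_{(A,B|X)}^{-1}. \tag{12}
\end{gather*}
\end{defn}

Equations (1), (4), (6) and (7) say that $R$ is pseudonatural on the Gray tensor product of $\C$ with itself. Equations (2), (5), (8) and (9) say that the two families $\tR$ are modifications. Equations (3), (10) and (11) are the laws with hieroglyphs
\[ (\bullet\otimes(\bullet\otimes\bullet\otimes\bullet)),\qquad
((\bullet\otimes\bullet\otimes\bullet)\otimes\bullet),\qquad
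((\bullet\otimes\bullet)\otimes(\bullet\otimes\bullet)) \]
in \cite{KV,BN}, and (12) is the law $S^+=S^-$.

\section{The Center Construction}

We treat in turn the underlying 2-category of the center, its tensor product, and its braiding.

\subsection{$\Z(\C)$ as a 2-Category}

\begin{defn}
The \define{center} $\Z(\C)$ consists of the objects of $\C$ equipped with half-braidings, the central morphisms, and the central 2-morphisms. Morphisms are composed using (7), and 2-morphisms are composed as in $\C$.
\end{defn}

Before checking that this is a 2-category, we simplify its description. Fix an object $A$ and equivalences $R_{A,X}$, regarded as boxes $(A,X)\to(X,A)$. For a word $u=(X_1,\dots,X_n)$, let
\[ r_{A,u}\maps Au\to uA \]
be the stack with boxes $R_{A,X_1},\dots,R_{A,X_n}$. Suppose that for every box $f\maps u\to v$ we have a 2-isomorphism
\[ [A,f]\maps (Af);r_{A,v}\To r_{A,u};(fA), \]
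as in Figure~\ref{fig}. For a stack $D\maps u\to v$ with boxes $f_1,\dots,f_k$, in this order, we move $A$ past one box at a time:
\[ [A,D]=[A,f_k]\cdots[A,f_1]\maps (AD);r_{A,v}\To r_{A,u};(DA). \]
We call the $[A,f]$ a \define{system of slides} if
\[ [A,D]\cdot\alpha=\alpha\cdot[A,D']\qquad\text{for every 2-morphism of stacks }\alpha\maps D\To D'. \tag{N} \]

\begin{figure}[ht]
\[
\begin{tikzpicture}[baseline=1.1cm,scale=0.8]
\foreach \x in {1,1.5,2} \draw (\x,3)--(\x,2.5);
\foreach \x in {1.2,1.8} \draw (\x,1.9)--(\x,0);
\draw (0.8,1.9) rectangle (2.2,2.5);
\node at (1.5,2.2) {$f$};
\draw[white,line width=5pt] (0,1.5)--(3,0.4);
\draw[thick] (0,3) node[above]{$A$} --(0,1.5)--(3,0.4)--(3,0);
\node[above] at (1.5,3) {$u$};
\node[below] at (1.5,0) {$v$};
\end{tikzpicture}
\qquad\overset{[A,f]}{\Longrightarrow}\qquad
\begin{tikzpicture}[baseline=1.1cm,scale=0.8]
\foreach \x in {1,1.5,2} \draw (\x,3)--(\x,1.1);
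\foreach \x in {1.2,1.8} \draw (\x,0.5)--(\x,0);
\draw (0.8,0.5) rectangle (2.2,1.1);
\node at (1.5,0.8) {$f$};
\draw[white,line width=5pt] (0,2.6)--(3,1.5);
\draw[thick] (0,3) node[above]{$A$} --(0,2.6)--(3,1.5)--(3,0);
\node[above] at (1.5,3) {$u$};
\node[below] at (1.5,0) {$v$};
\end{tikzpicture}
\]
\caption{A slide, with diagrams read downwards}\label{fig}
\end{figure}

Similarly, given $g\maps A\to B$ and 2-isomorphisms $R_{g,X}$, we move $g$ across one wire at a time:
\[ [g,u]=R_{g,X_1}\cdots R_{g,X_n}\maps (gu);r_{B,u}\To r_{A,u};(ug). \]
In particular $[g,X]=R_{g,X}$.

\begin{lma}\label{slides}
\textup{(a)} Half-braidings on $A$ with the given equivalences $R_{A,X}$ correspond bijectively to systems of slides. Under this correspondence $R_{A,f}=[A,f]$ for boxes with one input and one output, and $\tR_{(A|X,Y)}=[A,m_{X,Y}]^{-1}$.

\textup{(b)} The 2-isomorphisms $R_{g,X}$ make $g\maps A\to B$ central if and only if
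\[ [B,f]\cdot[g,u]=[g,v]\cdot[A,f]\qquad\text{for every box }f\maps u\to v. \tag{M} \]
\end{lma}

\begin{proof}
(a) Given a half-braiding, define $t_u\maps r_{A,u}\To R_{A,\bar u}$ by $t_X=1$ and $t_{uX}=t_u\cdot\tR_{(A|\bar u,X)}$. Induction on the length of $v$, using (3), gives $t_{uv}=t_u\cdot t_v\cdot\tR_{(A|\bar u,\bar v)}$. Define the slides by
\[ [A,f]\cdot t_u=t_v\cdot R_{A,f}. \tag{13} \]
For any word $y$, equation (2) gives
\[ [A,f]\cdot t_{uy}=t_v\cdot t_y\cdot R_{A,f}\cdot\tR_{(A|\bar u,\bar y)}=t_{vy}\cdot R_{A,f\bar y}, \]
and the other half of (2) does the same for a word on the left of $f$. Thus (13) holds for layers. By the first two equations of (1) it then holds for stacks:
\[ [A,D]\cdot t_u=t_v\cdot R_{A,\bar D}. \]
Now (N) follows from the third equation of (1). Also, (13) returns $R_{A,f}$ on boxes with one input and one output, and $\tR_{(A|X,Y)}^{-1}$ on $m_{X,Y}$.

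Conversely, given a system of slides, define $R_{A,f}$ and $\tR_{(A|X,Y)}$ as in the statement. Then (1) is (N) for stacks on a single wire. Equations (2) and (3) are (N) for the identity 2-morphisms
\begin{gather*}
(f,Y);m_{X',Y}=m_{X,Y};(fY),\qquad (X,f);m_{X,Y'}=m_{X,Y};(Xf),\\
(m_{X,Y},Z);m_{XY,Z}=(X,m_{Y,Z});m_{X,YZ},
\end{gather*}
where commas separate the parts of a layer. To see that the slides are recovered from this half-braiding, let $m_u\maps u\to(\bar u)$ be the stack that merges the wires of $u$ from the left. Then $[A,m_u]=t_u^{-1}$. For a box $f\maps u\to v$, the stack $f;m_v$ has the same value as $m_u$ followed by $f\maps(\bar u)\to(\bar v)$. So (N) gives $t_v^{-1}\cdot[A,f]=R_{A,f}\cdot t_u^{-1}$, which is (13).

(b) Equations (4) and (5) are (M) for boxes with one input and one output, and for the boxes $m_{X,Y}$. Conversely, assume (4) and (5). Induction on the length of $u$, using (5), gives $[g,u]\cdot t_u=t_u\cdot R_{g,\bar u}$, where $t_u$ is formed for $A$ on the left and for $B$ on the right. With (13) and (4) this gives
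\[ [B,f]\cdot[g,u]\cdot t_u=t_v\cdot R_{B,f}\cdot R_{g,\bar u}=t_v\cdot R_{g,\bar v}\cdot R_{A,f}=[g,v]\cdot[A,f]\cdot t_u. \qedhere \]
\end{proof}

Let $g\maps A\to B$ and $h\maps B\to C$ be central. Moves of $g$ and $h$ across different wires are disjoint, so $[g;h,u]=[h,u][g,u]$. Hence
\[ [C,f][h,u][g,u]=[h,v][B,f][g,u]=[h,v][g,v][A,f], \]
and $g;h$ is central. Composition by (7) is associative and unital. Condition (6) is preserved by vertical composition and inverses. It is preserved by whiskering because a 2-morphism applied to one factor of $g;h$ is disjoint from a move of the other. So $\Z(\C)$ is a 2-category, and the forgetful 2-functor $U\maps\Z(\C)\to\C$ is faithful on 2-morphisms.

\begin{lma}\label{equiv}
A central morphism that is an equivalence in $\C$ is an equivalence in $\Z(\C)$.
\end{lma}

\begin{proof}
Given such a morphism $g\maps A\to B$, choose an equivalence $k\maps B\to A$ in $\C$ and a 2-isomorphism $\eta\maps 1\To g;k$. Whiskering with an equivalence is fully faithful, so there are unique 2-isomorphisms $R_{k,X}$ with $\eta\cdot R_{k,X}\cdot R_{g,X}=\eta$. Applying this one wire at a time gives $\eta\cdot[k,u][g,u]=\eta$. Since $\eta$ is disjoint from $[A,f]$, and $g$ satisfies (M), we get
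\[ \eta\cdot[A,f][k,u][g,u]=[A,f]\cdot\eta=\eta\cdot[k,v][g,v][A,f]=\eta\cdot[k,v][B,f][g,u]. \]
Cancel $\eta$, then $[g,u]$, and then the whiskering with $g$. What remains is (M) for $k$. Thus $k$ is central, and $\eta$ is central by construction, so $g;k\cong1$ in $\Z(\C)$. The same argument gives $g'$ with $k;g'\cong1$ in $\Z(\C)$. Then $g\cong g'$, so $k;g\cong1$ as well.
\end{proof}

\subsection{The Monoidal Structure}\label{monoidal}

For $A,B\in\Z(\C)$, we let $AB$ cross a wire, or slide past a box, one strand at a time:
\[ R_{AB,X}=(AR_{B,X});(R_{A,X}B),\qquad [AB,f]=[B,f][A,f]. \tag{14} \]
This makes sense because, as a diagram, $r_{AB,u}$ is $(Ar_{B,u});(r_{A,u}B)$. Whenever we commute a move on the strand $B$ with a move on the strand $A$ below, the two use different boxes. Placing the boxes of the $B$-move first shows that they are disjoint.

\medskip
\noindent\define{Objects.} The morphism $R_{AB,X}$ is an equivalence. A slide of $B$ past one box is disjoint from a slide of $A$ past a later box, so $[AB,D]=[B,D][A,D]$ for every stack $D$. Thus (N) for $AB$ follows from (N) for $B$ and for $A$. By Lemma~\ref{slides}, $AB$ is an object of $\Z(\C)$, with
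\[ R_{AB,f}=R_{B,f}\cdot R_{A,f},\qquad \tR_{(AB|X,Y)}=\tR_{(A|X,Y)}\cdot\tR_{(B|X,Y)}. \tag{15} \]
The unit object is $I$, with all its crossings and slides identities.

\medskip
\noindent\define{Morphisms.} For central morphisms $g\maps A\to A'$ and $h\maps B\to B'$, we put
\[ R_{gB,X}=R_{g,X},\qquad R_{Ah,X}=R_{h,X}, \tag{16} \]
the right sides being applied inside the diagram with both strands. Then (M) holds for $gB$ and $Ah$:
\begin{align*}
[B,f][A',f][g,u]&=[B,f][g,v][A,f]=[g,v][B,f][A,f],\\
[B',f][A,f][h,u]&=[B',f][h,u][A,f]=[h,v][B,f][A,f].
\end{align*}

\medskip
\noindent\define{2-Morphisms.} If $\alpha$ is central, then (6) for $\alpha B$ or $A\alpha$ is (6) for $\alpha$ inside a larger diagram. The interchanger $\otimes_{g,h}$ is canonical, so (6) for it reads $R_{g,X}\cdot R_{h,X}=R_{h,X}\cdot R_{g,X}$. This holds because the two moves are disjoint.

\medskip
\noindent\define{Axioms.} By (7) and (16), tensoring with an object preserves composites and identities. The objects $(AB)C$ and $A(BC)$ have the same crossings and the same slides $[C,f][B,f][A,f]$, so they are equal. The three associative laws for a morphism $g$ hold because both sides carry the 2-isomorphisms $R_{g,X}$, applied in the same diagram. If one factor in (14) or (16) is $I$, every swap needed involves an identity box $R_{I,X}$ and is therefore an identity. This gives the unit laws. All remaining axioms are equations between 2-morphisms, so they are inherited from $\C$.

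Thus $\Z(\C)$ is a semistrict monoidal 2-category, and $U$ preserves its structure strictly.

\subsection{The Braiding}

Let $A,B\in\Z(\C)$. The stack $r_{B,X}$ is a single box $(B,X)\to(X,B)$, and sliding $A$ past it is a Yang--Baxter move. We equip $R_{A,B}\maps AB\to BA$ with the inverse move:
\[ R_{R_{A,B},X}=[A,r_{B,X}]^{-1}=\tR_{(A|B,X)}\cdot R_{A,R_{B,X}}^{-1}\cdot\tR_{(A|X,B)}^{-1}. \tag{17} \]
The second equality is (13). Formulas (14)--(17) are those of \cite{BN}. We now make the three calculations promised in the introduction.

\medskip
\noindent$(\bullet\otimes\bullet)$: \emph{The morphism $R_{A,B}$ is central.} Multiplying (17) over the letters of a word gives $[R_{A,B},u]=[A,r_{B,u}]^{-1}$. For a box $f\maps u\to v$, apply (N) for $A$ to the 2-morphism $[B,f]\maps(Bf);r_{B,v}\To r_{B,u};(fB)$:
\[ [A,r_{B,v}][A,f]\cdot[B,f]=[B,f]\cdot[A,f][A,r_{B,u}]. \]
Moving the two outer factors to the opposite sides gives
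\[ [BA,f]\cdot[R_{A,B},u]=[R_{A,B},v]\cdot[AB,f], \]
which is (M). By Lemma~\ref{equiv}, $R_{A,B}$ is an equivalence in $\Z(\C)$.

\medskip
\noindent$({\to}\otimes\bullet)$: \emph{For a central morphism $g\maps A\to A'$, the 2-morphism $R_{g,B}$ is central.} Apply (M) for $g$ to the box $r_{B,X}$:
\[ [A',r_{B,X}]\cdot[g,B][g,X]=[g,X][g,B]\cdot[A,r_{B,X}]. \]
Moving the outer factors as before gives
\[ [R_{A',B},X][g,X]\cdot[g,B]=[g,B]\cdot[g,X][R_{A,B},X]. \]
By (7) and (16), this is (6) for $[g,B]\maps(gB);R_{A',B}\To R_{A,B};(Bg)$.

\medskip
\noindent$(\bullet\otimes{\to})$: \emph{Let $b,b'$ be words of objects of $\Z(\C)$, and let $h\maps b\to b'$ be a box given by a central morphism. Then $[A,h]$ is central.} For $b=(B_1,\dots,B_n)$, let $r_{b,X}\maps bX\to Xb$ be the stack with boxes $R_{B_n,X},\dots,R_{B_1,X}$. By (14) its value is $R_{\bar b,X}$. The stack $r_{A,b}$ is a composite of central morphisms, and by (7), (16) and (17),
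\[ [r_{A,b},X]=[A,r_{B_n,X}]^{-1}\cdots[A,r_{B_1,X}]^{-1}=[A,r_{b,X}]^{-1}. \]
Apply (N) for $A$ to the 2-morphism $[h,X]\maps(hX);r_{b',X}\To r_{b,X};(Xh)$:
\[ [A,r_{b',X}][A,h]\cdot[h,X]=[h,X]\cdot[A,h][A,r_{b,X}]. \]
Moving the outer factors once more gives
\[ [r_{A,b'},X][h,X]\cdot[A,h]=[A,h]\cdot[h,X][r_{A,b},X], \]
which is (6) for $[A,h]\maps(Ah);r_{A,b'}\To r_{A,b};(hA)$. Taking words of length one shows that $R_{A,h}$ is central. Taking $h=m_{B,C}$, which is an identity morphism of $\Z(\C)$, shows that $\tR_{(A|B,C)}$ is central.

\medskip
One piece of data is still missing. The morphisms $R_{AB,C}$ and $(AR_{B,C});(R_{A,C}B)$ are equal in $\C$ by (14). They are also equal in $\Z(\C)$, since
\[ [R_{AB,C},X]=[AB,r_{C,X}]^{-1}=[A,r_{C,X}]^{-1}[B,r_{C,X}]^{-1}=[R_{A,C},X][R_{B,C},X]. \]
So we may take $\tR_{(A,B|C)}$ to be the identity.

All the data of Definition~\ref{braided} now lie in $\Z(\C)$. The axioms are equations between 2-morphisms, so we may check them after applying $U$. Equations (1)--(7) then hold by the definition of $\Z(\C)$. Since $\tR_{(A,B|C)}=1$, equation (10) is trivial, (8) and (11) become (15), (9) becomes (16), and (12) becomes (17). We have proved:

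\begin{thm}\label{main}
For every semistrict monoidal 2-category $\C$, the center $\Z(\C)$, with the tensor product and braiding above, is a semistrict braided monoidal 2-category.
\end{thm}

\begin{rmk}\label{units}
To obtain a strictly unital braiding, as in \cite{Crans}, take the full sub-2-category on those $A$ for which $R_{A,I}$, $\tR_{(A|I,X)}$ and $\tR_{(A|X,I)}$ are identities. It contains $I$ and is closed under tensor products by (14) and (15), so it inherits the braiding. Equation (5) with $X=Y=I$ forces $R_{g,I}=1$, and (17) shows that $R_{A,I}$ and $R_{I,A}$ are identity morphisms of the center. Thus $R$ and both families $\tR$ are identities whenever one of their arguments is $I$.
\end{rmk}

\section{Embedding $\C$ in $\Z(\C)$}

Now suppose $\C$ is itself braided. The first half of Definition~\ref{braided} says precisely that the given half-braidings define a 2-functor $\F\maps\C\to\Z(\C)$ with $U\F$ the identity. As Baez and Neuchl observed, the second half makes $\F$ braided monoidal.

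Their notion of braided monoidal 2-functor asks for $\F(I)=I$, a pseudonatural transformation $\xi_{A,B}\maps\F(A)\F(B)\to\F(AB)$, and two modifications expressing its associativity and its compatibility with the braidings. These obey three equations. The requirement $\F(I)=I$ is not among the consequences of Definition~\ref{braided} that we have listed, so we record exactly what it means here.

\begin{thm}
The 2-functor $\F$ is injective on objects and morphisms, and bijective on the 2-morphisms between any two parallel morphisms. There are isomorphisms $\xi_{A,B}$ satisfying all the conditions for a braided monoidal 2-functor other than $\F(I)=I$, with $\xi$ strictly natural and both modifications identities. The equation $\F(I)=I$ holds if and only if $R_{I,-}$ and $\tR_{(I|-,-)}$ are identities.
\end{thm}

\begin{proof}
The first claim holds because $U\F$ is the identity and $U$ is faithful on 2-morphisms. The last is the definition of the unit of $\Z(\C)$.

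Let $\xi_{A,B}$ be $1_{AB}$ equipped with $R_{\xi,X}=\tR_{(A,B|X)}^{-1}$. By (15), conditions (4) and (5) for $\xi$ are (8) and (11). It is an isomorphism, with inverse given by the $\tR_{(A,B|X)}$. Computing composites by (7), we find that (9) is the strict naturality of $\xi$ with respect to morphisms, (10) is its strict associativity, and (12) is the equation
\[ R_{\F A,\F B};\xi_{B,A}=\xi_{A,B};\F(R_{A,B}). \]
Naturality with respect to 2-morphisms holds after applying $U$, and hence holds. With both modifications identities, the three remaining equations say that the interchanger of two $\xi$'s is trivial and that, after whiskering by $\xi$,
\[ \tR_{(\F A|\F B,\F C)}\cdot R_{\F A,\xi}^{-1}=\F(\tR_{(A|B,C)}),\qquad
   \tR_{(\F A,\F B|\F C)}\cdot R_{\xi,\F C}^{-1}=\F(\tR_{(A,B|C)}). \]
All three hold after applying $U$, since $U\xi=1$, $R_{A,1}=1$ and $\tR_{(\F A,\F B|\F C)}=1$.
\end{proof}

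\section{Conclusions}

We end with three comments on the scope of the argument.

\smallskip
1) It matters that words are nonempty. Two boxes with no wires can be swapped on either side of each other, and the two resulting 2-isomorphisms may differ. Their difference is the double braiding in $\hom(I,I)$. Nothing is lost by excluding the empty word, since $I$ is allowed as a letter.

\smallskip
2) We used the fact that the $R_{A,X}$ are equivalences only to show that the new crossings are equivalences. If this requirement is dropped from the definition of a half-braiding, the same proof, without Lemma~\ref{equiv}, gives a braiding whose components need not be invertible, as Kapranov and Voevodsky allow.

\smallskip
3) We have not treated Crans's centers of braided and sylleptic monoidal 2-categories, nor compared $\Z(\C)$ with the center defined by a universal property. It would be interesting to know whether slides help with either problem.

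\end{document}
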